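# Strongly Irreducible Subshifts Whose Automorphism Groups Have No Finite Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A group is locally embeddable in finite groups (LEF) if every finite part of its multiplication table occurs in a finite group. Salo asked whether the automorphism group of every strongly irreducible $\mathbb Z^3$-subshift has this property. We construct a counterexample in every dimension $d\ge 3$.

*Keywords:* subshifts, automorphism groups, strong irreducibility, periodic points.

## 1. Introduction

The automorphisms of a subshift, which are the cellular automata acting bijectively on it, have been studied since Hedlund [5]. A basic tool is their action on periodic points. If these are dense, the automorphism group is residually finite [3].

A subshift is *strongly irreducible* if any two of its patterns, whatever their shapes, can be glued once they are a fixed distance apart. In dimension one such a subshift has dense periodic points [2]. In dimension two this still holds for subshifts of finite type [9], but Hochman [6] found a strongly irreducible subshift with no periodic point.

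Salo [12] deduced that the automorphism group of a strongly irreducible $\mathbb Z^2$-subshift need not be residually finite. He also showed that it always has the weaker property of being LEF [12, Theorem 3]. He then asked whether the group is LEF, or at least sofic, for all strongly irreducible $\mathbb Z^3$-subshifts [12, Question 2]. We settle the question about LEF. The one about soficity remains open.

**Theorem 1.1.** *For every $d\geq 3$ there is a strongly irreducible $\mathbb Z^d$-subshift whose automorphism group is not LEF.*

In particular, by Salo's theorem, some finitely generated group acts faithfully by automorphisms on a strongly irreducible subshift in dimension three, but on none in dimension two.

The absence of periodic points is not enough for this. We show that a finite model of the group yields a finite set of periodic configurations, stable under prescribed automorphisms. However, these configurations only look correct up to a fixed scale. We therefore build a subshift whose automorphisms can detect an error at an arbitrarily large scale and turn it into a forbidden pattern of bounded size.

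Section 2 recalls the definitions, a tile set of Kari, and a normal form for Turing machines. Section 3 passes from finite groups to periodic configurations. Section 4 contains the construction.

## 2. Definitions

### 2.1. Subshifts

A *configuration* is a map $x:\mathbb Z^d\to A$ with $A$ finite. The shifts act by $(\sigma^vx)(u)=x(u+v)$, and $x$ is *periodic* if its orbit is finite. A *subshift* is a closed shift-invariant set of configurations. It is *of finite type* if it can be defined by forbidding finitely many finite patterns. We write $B_n=[-n,n]^d$.

A subshift $X$ is *strongly irreducible* if there is a constant $g$ with the following property. For all $x,x'\in X$ and all finite sets $U,U'$ at sup-distance more than $g$, some point of $X$ agrees with $x$ on $U$ and with $x'$ on $U'$. This property is preserved under products with full shifts.

A function of a configuration is *local* if it depends on finitely many cells. A *cellular automaton* is a continuous shift-commuting self-map of $A^{\mathbb Z^d}$. The group $\mathrm{Aut}(X)$ consists of the shift-commuting homeomorphisms of $X$.

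### 2.2. Finite models

A group $G$ is *LEF* [14] if, for every finite family of elements of $G$ and every $L$, some family in a finite group satisfies exactly the same relations of length at most $L$. Subgroups of LEF groups are LEF. We write $h^\gamma=\gamma^{-1}h\gamma$.

Let $\mathcal G$ be a finite set of cellular automata, each mapping $X$ bijectively onto itself. An *$n$-model* of $(X,\mathcal G)$ is a finite shift-invariant set $P$ of configurations such that:

- $g(P)\subseteq P$ for all $g\in\mathcal G$;
- the patterns of shape $B_n$ appearing in $P$ are exactly those appearing in $X$.

The points of $P$ are periodic. They need not belong to $X$.

### 2.3. Snakes

Consider a finite set $K$ of tiles with matching rules between neighbouring cells, each tile carrying an arrow towards a neighbouring cell. In an arbitrary configuration of $K^{\mathbb Z^2}$, a cell is *valid* if the rules hold in the $3\times3$ square around it. A *snake* is a sequence $u_0,u_1,\dots$ of valid cells in which each arrow points to the next cell.

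Kari [8] constructed a set $K$ that tiles the plane, whose arrows in a valid tiling follow Hilbert curves of all orders, and which has the *plane-filling property*:

**(K1)** In any configuration, every infinite snake covers arbitrarily large squares.

In particular a snake never repeats a cell. The Hilbert curves give a constant $C_0$ such that:

**(K2)** For every $N\ge1$, some valid tiling contains a finite snake of diameter at most $C_0N$ whose cells, the two ends excepted, cover an $N\times N$ square.

### 2.4. Machines

We use deterministic Turing machines working between end markers $\vdash$ and $\dashv$. The other cells are called *inner*, and they carry the input on a read-only track.

Work symbols are taken from $\Sigma_L$ to the left of the head and from a disjoint copy $\Sigma_R$ to its right. The symbol $\square$ marks cells not yet visited. The head symbols are $\mathsf{start}$, $\mathsf{yes}$, $\mathsf{no}$, and the elements of a further set $H$. The *machine words* are the words of
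$$\vdash\square^*\,\mathsf{start}\dashv\quad\cup\quad\vdash\square^*\,\Sigma_L^*\,H\,\Sigma_R^*\dashv\quad\cup\quad\vdash\square^*\,\Sigma_L^*\,\{\mathsf{yes},\mathsf{no}\}\dashv .$$
A word from $\vdash$ to $\dashv$ is a machine word as soon as each of its factors of length two occurs in some machine word. Given the input, every machine word without $\mathsf{yes}$ or $\mathsf{no}$ has exactly one successor, obtained by a local rewriting around the head.

Every property decidable in linear space is decided by such a machine that reaches $\mathsf{yes}$ or $\mathsf{no}$ from *every* machine word. To see this, let the head sweep from end to end, each round simulating one step of an ordinary machine and incrementing a counter on another track. The machine answers $\mathsf{no}$ when the counter overflows. With a large enough base, no overflow occurs in a run from $\mathsf{start}$.

## 3. Finite models of the group give periodic configurations

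Salo [12] relates residual finiteness to the density of periodic points. The following lemma does the same for LEF, and it also keeps track of given automorphisms.

**Lemma 3.1.** *For every nonempty subshift $X$ there is a full shift $Z$ such that, if $\mathrm{Aut}(X\times Z)$ is LEF, then $(X,\mathcal G)$ has an $n$-model for all $\mathcal G$ and all $n$.*

*Proof.* Embed the alphabet of $X$ in $A=(\mathbb Z/2)^m$, and extend the local rules of $\mathcal G$ arbitrarily. Let $Z$ be the full shift on $A\times(\mathbb Z/3)^2$. Write points of $X\times Z$ as $(x,a,t,t')$, and consider the following automorphisms.

- Each $g\in\mathcal G$ replaces $x$ by $g(x)$, and $\kappa$ replaces $a$ by $a+x$.
- The map $s_j$ shifts $x$ and $a$ by $e_j$, while $r_j$ shifts only $a$.
- The maps $\tau$ and $\tau'$ add $1$ everywhere to $t$ and to $t'$ respectively, and $\nu$ replaces $t$ by $t-t'$.
- For a local function $f(x,a)$ with values in $\mathbb Z/2$, the map $\mu(f)$ multiplies each $t(u)$ by $(-1)^{f(\sigma^u(x,a))}$. The map $\mu'(f)$ does the same to $t'$.

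Let $x_i$ and $a_i$ denote the $i$-th bits of $x(0)$ and $a(0)$. Our generators are the maps in the first three items, together with $\mu(x_i)$, $\mu'(x_i)$, $\mu(a_i)$ and $\mu'(a_i)$. For $v\in\mathbb Z^d$ put $s^v=\prod_j s_j^{v_j}$, and define the words
$$\mu_{i,v}=\mu(x_i)^{s^v},\qquad \mu'_{i,v}=\mu'(x_i)^{s^v}.$$

Let $R$ be the ring of local functions $A^{\mathbb Z^d}\to\mathbb Z/3$. It is the group algebra of the elementary abelian $2$-group with basis $\chi_{i,v}=(-1)^{x_i\circ\sigma^v}$. Given $p\in R$, expand it in monomials, and replace each monomial by the conjugate of $\tau$ by the corresponding product of the $\mu_{i,v}$. Multiplying these conjugates gives a word $w_p$. As an automorphism, $w_p$ adds $p(\sigma^ux)$ to each $t(u)$. It is therefore trivial exactly when $p$ vanishes on $X$.

Only finitely many relations and non-relations between the generators are used below. We choose a finite group $Q$ in which they all hold, and work in $Q$ from now on.

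*The $\mu_{i,v}$ and $\mu'_{i,v}$ all commute.* Let $J$ be the subgroup generated by $\kappa$, the $r_j$, the $\mu(a_i)$ and the $\mu'(a_i)$. Each $s_j$ commutes with $\kappa$ and the $r_k$, and it conjugates $\mu(a_i)$ and $\mu'(a_i)$ as $r_j$ does. So $s_j$ normalizes $J$.

The element $\mu(x_i)=\mu(a_i)^\kappa\mu(a_i)$ lies in $J$ and commutes with the generators of $J$. The same holds for $\mu'(x_i)$. Hence all $\mu_{i,v}$ and $\mu'_{i,v}$ lie in the centre of $J$.

For $g\in\mathcal G$, the element $\mu(x_i)^g$ also commutes with the generators of $J$. Since $g$ commutes with the $s_j$, every $\mu_{i,v}^{\,g}$ centralizes $J$.

*The conjugates of $\tau$ generate an $R$-module.* Let $E$ be generated by the $\mu_{i,v}$, and let $N$ be generated by the $\tau^e$ with $e\in E$. Define $E'$ and $N'$ likewise from the $\mu'_{i,v}$ and $\tau'$.

The elements $\tau,\tau',\nu$ commute with the $s_j$. Conjugating the relations for $v=0$, we find that $\langle E,\tau\rangle$ commutes with $\langle E',\tau'\rangle$, and that $\nu$ commutes with every $\mu_{i,v}\mu'_{i,v}$.

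Now conjugate the relations $\tau^\nu=\tau$ and $(\tau')^\nu=\tau'\tau$ by products of the $\mu_{i,v}\mu'_{i,v}$, and multiply the results. This shows that $\nu$ centralizes $N$, and that for each $h\in N$ there is $h'\in N'$ with $(h')^\nu=h'h$. For $h_1,h_2\in N$, computing $(h_1'h_2')^{\nu^2}$ in two ways gives
$$h_1'h_2'\,(h_1h_2)^2=h_1'h_2'\,h_1^2h_2^2 .$$
So $N$ is abelian. Since $\tau^3=1$ and $\mu_{i,v}^2=1$, it is an $R$-module in which $\chi_{i,v}$ acts as conjugation by $\mu_{i,v}$. It is generated by $\tau$, and $p\cdot\tau$ is the value of $w_p$. The annihilator $I$ of $\tau$ is thus an ideal of finite index in $R$.

*The ideal $I$ is invariant.* By construction $(p\cdot\tau)^{s^v}=(p\circ\sigma^v)\cdot\tau$.

Let $g\in\mathcal G$. Conjugation by $\mu_{i,v}^{\,g}$ sends $\tau$ to $(\chi_{i,v}\circ g)\cdot\tau$. For $v=0$ this is one of our relations, and the general case follows by conjugating with $s^v$. As $\mu_{i,v}^{\,g}$ commutes with $E$, it acts on all of $N$ as multiplication by $\chi_{i,v}\circ g$. Since $\tau^g=\tau$, induction on monomials gives
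$$(p\cdot\tau)^g=(p\circ g)\cdot\tau\qquad(p\in R).$$
Hence $I$ is stable under composition with the shifts and with each $g\in\mathcal G$.

Let $P$ be the set of common zeros of $I$. It is finite because $R/I$ is finite, it is shift-invariant, and $g(P)\subseteq P$ for $g\in\mathcal G$.

Every $p\in R$ vanishing on $P$ belongs to $I$. Indeed, by compactness the support of $p$ is covered by the supports of finitely many $q_k\in I$, and then $p=p\,\bigl(1-\prod_k(1-q_k^2)\bigr)$.

Finally, let $p$ be the indicator of a pattern of shape $B_n$. The pattern is absent from $P$ if and only if $w_p=1$ in $Q$. By the choice of $Q$, this happens if and only if the pattern is absent from $X$. So $P$ is an $n$-model. $\square$

**Corollary 3.2.** *A nonempty subshift of finite type $X$ has dense periodic points if and only if $\mathrm{Aut}(X\times Z)$ is LEF for every full shift $Z$.*

*Proof.* For large $n$, an $n$-model of $(X,\emptyset)$ is contained in $X$. Conversely, dense periodic points make $\mathrm{Aut}(X\times Z)$ residually finite. $\square$

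## 4. A strongly irreducible subshift may have no model

**Lemma 4.1.** *There are a nonempty strongly irreducible $\mathbb Z^3$-subshift $Y$, a finite set $\mathcal G$ of cellular automata acting bijectively on $Y$, and an integer $n$, such that $(Y,\mathcal G)$ has no $n$-model.*

With Lemma 3.1, this proves Theorem 1.1 for $d=3$, the example being $Y\times Z$. For $d>3$, put an independent point of $Y\times Z$ on each coset of $\mathbb Z^3$. The resulting subshift is strongly irreducible, and its automorphism group contains $\mathrm{Aut}(Y\times Z)$.

*Proof.* The subshift has the following components.

- $F$ is an integer vector field with an irrational mean, which can be measured very precisely on any planar square.
- $S_1,S_2,S_3$ carry Kari's tiles in the three families of coordinate planes.
- $T_1,T_2,T_3$ carry tapes, laid along snakes, on which a machine tests $F$.
- $C$ tells the automorphisms where to act.

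As in [7], aperiodic tiles serve to confine the computations of a periodic configuration to finite zones.

**Component $F$.** Let $\partial_i=\sigma^{e_i}-1$, acting on functions on $\mathbb Z^3$. Define $\operatorname{grad}$, $\operatorname{curl}$ and $\operatorname{div}$ from the $\partial_i$ by the usual formulas. We use three elementary facts:

- a curl-free field is a gradient;
- a divergence-free integer field is the curl of an integer field;
- each $\partial_i$ is onto, both on integer functions and on real functions.

Put
$$\theta=(2^{1/4},2^{1/2},2^{3/4}),\qquad p=\partial_1^9\partial_2^9,\qquad q=\partial_3^9(\partial_1^9+\partial_2^9).$$
For a pair of vector fields $\xi=(\gamma,\gamma')$, put $D\xi=\operatorname{curl}(p\gamma+q\gamma')$. We define
$$F=\{\,b:\mathbb Z^3\to\mathbb Z^3\ :\ b=\theta+D\xi\ \text{ for some }\ \xi:\mathbb Z^3\to[0,1]^6\,\}.$$
These fields are uniformly bounded and divergence-free. By compactness $F$ is a subshift.

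By the facts above, each $b\in F$ equals $DM$ for some integer-valued $M$. Setting $\Xi=M-\xi$ gives
$$F=\{\,DM\ :\ M\text{ is integer-valued and }\Xi\le M\le\Xi+1\text{ for some real }\Xi\text{ with }D\Xi=\theta\,\}.\tag{1}$$
A solution of $D\Xi=\theta$ exists, because $\theta$ is the curl of a linear field and $p$ is onto. So $F$ is nonempty.

The high powers of the $\partial_i$ make smooth averages converge quickly, as in higher-order sigma-delta quantization [4]. For $\{i,i',j\}=\{1,2,3\}$ and $\ell\ge1$, consider the averaging operator
$$W_{\ell,j}=\Bigl(\frac1\ell\sum_{s=0}^{\ell-1}\sigma^{se_i}\Bigr)^9\Bigl(\frac1\ell\sum_{s=0}^{\ell-1}\sigma^{se_{i'}}\Bigr)^9 .$$
Since $\partial_i\sum_{s<\ell}\sigma^{se_i}=\sigma^{\ell e_i}-1$, the operators $\partial_i^9W_{\ell,j}$ and $\partial_{i'}^9W_{\ell,j}$ have norm at most $(2/\ell)^9$ on bounded functions. Each of the three terms of $p$ and $q$ is the product of $\partial_i^9$ or $\partial_{i'}^9$ with an operator of norm $2^9$. The curl has norm $4$. Hence every $b\in F$ satisfies, at every cell $u$,
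$$\|W_{\ell,j}\,b(u)-\theta\|_\infty\le 12\,(4/\ell)^9 .\tag{2}$$

Consider an $N\times N$ square normal to $e_j$, with $N\ge9$ and lowest corner $u$. We say that a field $b$ *fails* on this square if (2) is false for $\ell=\lfloor N/9\rfloor$. This depends only on the values of $b$ in the square. A field of $F$ never fails.

**Components $S_j$.** For $j=1,2,3$, the component $S_j$ is the full shift on Kari's tiles $K$. Arrows, valid cells and snakes are read inside the planes normal to $e_j$.

**Components $T_j$.** Fix a machine as in Section 2.4 for the following problem. The input lists the arrows and the values of $b$ along a planar path. The answer is $\mathsf{yes}$ if the path is simple and covers a square on which $b$ fails. Linear space suffices: coordinates and averages have logarithmically many bits, and a rational number is compared with a coordinate of $\theta$ by taking fourth powers.

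To the symbols of the machine we add two *cut ends*, a left one $\triangleleft$ and a right one $\triangleright$. A cell of $T_j$ is either blank or holds one of these symbols. A nonblank cell that is not a left end also holds a pointer to a neighbour. The rules are as follows.

- A nonblank cell is valid for $S_j$.
- If a nonblank cell is not a right end, its arrow leads to a nonblank cell whose pointer leads back to it. We call such a pair of cells a *link*. Every pointer belongs to a link.
- The two symbols of a link either occur consecutively in some machine word, or include a cut end.

A configuration over the alphabets of $F$, the $S_j$ and the $T_j$ is *legal* if it obeys these rules. Its links form disjoint paths in each $T_j$, possibly infinite, which we call *tapes*.

A tape is *proper* if it is finite with ends $\vdash$ and $\dashv$. It then spells a machine word, whose input is read from $S_j$ and $b$ on the inner cells. A proper tape is *accepting* if its head is $\mathsf{yes}$ or its run leads to $\mathsf{yes}$.

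Let $X$ be the set of legal configurations with $b\in F$ and no accepting tape. An accepting tape is a finite pattern, so $X$ is a subshift. It is nonempty, since the $T_j$ may be blank. We call the accepting tape $\vdash\mathsf{yes}\dashv$ the *alarm*.

**Component $C$.** This is a full shift with five binary layers $y_1,\dots,y_5$. We set $Y=X\times C$.

The verification takes five steps.

**(1) $Y$ is strongly irreducible.**

We first parametrize the real solutions of $D\xi=0$, by the usual duality for linear difference systems [10].

Suppose real functions $\alpha,\beta$ satisfy $p\alpha+q\beta=0$. View functions on $\mathbb Z^3$ as linear forms on the ring $\mathbb R[\mathbb Z^3]$. In this ring $p$ and $q$ are coprime, so $fq=f'p$ forces $(f,f')=(hp,hq)$ for some $h$. The formula
$$\psi(fq-f'p)=\alpha(f)+\beta(f')$$
therefore defines a linear form on the ideal $(p,q)$. Any extension of it to the whole ring is a function $\psi$ with $\alpha=q\psi$ and $\beta=-p\psi$.

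Now if $D(\gamma,\gamma')=0$, then $p\gamma+q\gamma'$ is a gradient, which we may write as $p\operatorname{grad}f$. Applying the previous paragraph to each coordinate of $(\gamma-\operatorname{grad}f,\gamma')$ shows that the kernel of $D$ is the image of the finite-range operator
$$G(f,\psi)=(\operatorname{grad}f+q\psi,\ -p\psi).$$

Let $r$ bound the ranges of $D$ and $G$, and let $U,U'$ be at distance more than $4r$. Take $b,b'\in F$, with data $(M,\Xi)$ and $(M',\Xi')$ as in (1). Write $\Xi'-\Xi=G\varphi$. Let $\varphi_0$ equal $\varphi$ on $U'+B_{2r}$ and $0$ elsewhere, and put $\Xi''=\Xi+G\varphi_0$.

Then $D\Xi''=\theta$. Moreover $\Xi''$ equals $\Xi$ on $U+B_r$ and $\Xi'$ on $U'+B_r$. Let $M''$ equal $M$ on the first set, $M'$ on the second, and $\lceil\Xi''\rceil$ elsewhere. By (1), $DM''$ is in $F$, and it agrees with $b$ on $U$ and with $b'$ on $U'$. So $F$ is strongly irreducible.

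Next take $x,x'\in X$, and $U,U'$ at distance more than $4r+4$. Glue their components $F$ and $S_j$ on the sets $U+B_2$ and $U'+B_2$.

In each $T_j$, keep the links of $x$ that have a cell in $U$, together with their cells. A kept cell outside $U$ may lose one link. Replace its symbol by $\triangleleft$, with no pointer, if it lost its incoming link, and by $\triangleright$ if it lost its outgoing link. Do the same with $x'$ and $U'$, and leave all other cells blank.

The result is legal, and it agrees with $x$ on $U$ and with $x'$ on $U'$. Each of its proper tapes is an entire tape of $x$ or $x'$, with the same input, so none is accepting. Hence $X$ and $Y$ are strongly irreducible.

**(2) Local rewritings give automorphisms of $Y$.**

A *step* turns a legal configuration into a legal configuration by one of the operations below, or by its reverse. Words are read along a tape, $a$ is an inner symbol, and a dot is a blank cell.

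- (a) Change the tile of $S_j$ at a cell where $T_j$ is blank.
- (b) Perform one transition of the machine.
- (c) Rewrite $a\,h\dashv$ as $h\dashv\cdot\,$, for $h\in\{\mathsf{start},\mathsf{yes},\mathsf{no}\}$.
- (d) Rewrite $\triangleleft\,a$ as $\cdot\,\triangleleft$, or $a\,\triangleright$ as $\triangleright\,\cdot\,$.
- (e) Erase an entire tape that is $\vdash\mathsf{start}\dashv$, or $\vdash\mathsf{no}\dashv$, or a tape of two cells with a cut end.

Steps preserve $X$. As in Post's simulation of machines by Thue systems [11], the reason is determinism. Operation (a) changes no tape and no input. Suppose another step, applied to a point of $X$, produces a proper tape.

- If its head is $\mathsf{no}$, it is not accepting.
- If its head is $\mathsf{start}$, it is not accepting, because $b$ never fails.
- Otherwise it comes from a proper tape through (b), or through (c) with $h=\mathsf{yes}$, in one direction or the other. The old tape and the new one have the same outcome, so the new one is not accepting.

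Choose $\rho$ so large that the cells involved in a step, and all the rules that concern them, fit in a translate of $B_\rho$. Each step then gives a pair of patterns of shape $B_\rho$, which we call a *move*. Exchanging the two patterns of a move at one place in a legal configuration is a step, so it preserves $X$. There are finitely many moves.

The set $\mathcal G$ consists of the following cellular automata.

- For each move and each $i\le4$, the map that exchanges the two patterns on $u+B_\rho$, for every cell $u$ that carries the only $1$ of $y_i$ in $u+B_{2\rho}$.
- For each $i\le5$ and each binary local function $f$ with neighbourhood $B_1$ that does not read $y_i$, the *gate* $y_i\mathrel{+}=f$, performed modulo $2$ at every cell.

All of these are involutions. They preserve $Y$: for the first kind, the boxes are disjoint and $X$ is closed. Let $\Gamma$ be the group they generate, acting on all configurations over the alphabet of $Y$.

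For $i\le4$, the group $\Gamma$ contains $y_i\mathrel{+}=f$ for *every* local function $f$ that reads neither $y_i$ nor $y_5$. This is the commutator trick of [1]. Among such functions, consider those $f$ for which both $y_i\mathrel{+}=f$ and $y_5\mathrel{+}=f$ are in $\Gamma$. They include the constants and are closed under sums.

Let $v\in B_1$, and let $h$ be a function of the cell $0$ that reads neither layer. The commutator of $y_5\mathrel{+}=f$ with the gate $y_i\mathrel{+}=h\cdot y_5(v)$ is $y_i\mathrel{+}=h\cdot(f\circ\sigma^v)$. The same holds with $i$ and $5$ exchanged. So our class is also closed under shifts and under multiplication by such $h$, and it contains all the required functions.

**(3) Steps can be performed periodically.**

Let $(x,y)$ be periodic, and let $\Lambda$ be the lattice of periods of $(x,y_1,\dots,y_4)$. Assume $\Lambda\cap B_{2\rho}=\{0\}$. We claim that any finite sequence of moves, each performed simultaneously on a whole coset of $\Lambda$, can be carried out on $x$ by an element of $\Gamma$.

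For $i\le 4$, let $H_i$ be the subgroup of $\mathbb Z^3/\Lambda$ that fixes $x$ and the three layers among $y_1,\dots,y_4$ other than $y_i$. If $h_1+\dots+h_4=0$ with $h_i\in H_i$, then each $h_i$ also fixes $y_i$, so $h_i=0$. The sum of the $H_i$ is therefore direct. Since $\mathbb Z^3/\Lambda$ does not contain $(\mathbb Z/2)^4$, some $H_i$ has odd order.

Translates of a periodic configuration are told apart by a finite window. So every $H_i$-invariant binary function on $\mathbb Z^3/\Lambda$ is a local function of $x$ and those three layers. By (2) we may therefore complement $y_i$ on any union of cosets of $H_i$. We do this so that $1$ is the majority value of $y_i$ on exactly one coset.

A translation fixing the new $y_i$ must preserve that coset, so it lies in $H_i$. It then fixes the old $y_i$ as well, so it is trivial. The new $y_i$ thus has period lattice exactly $\Lambda$.

We now leave $y_i$ unchanged. Every $\Lambda$-periodic function is a local function of $y_i$, so we can turn another of the first four layers into the indicator of any coset of $\Lambda$. An element of $\mathcal G$ then performs the chosen move on that coset. Repeating this proves the claim.

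**(4) A periodic field fails on some square.**

Let $b$ be a periodic divergence-free field over the alphabet of $F$, with mean $\bar b$. Let $v,w$ be independent periods of Euclidean length at most $\lambda$, and put $m=v\times w$. We first show that $m\cdot\bar b$ is an integer.

Write $b=\operatorname{curl}V$ with $V$ an integer field, and regard $V_i(u)$ as a weight on the edge from $u$ to $u+e_i$. By Fourier expansion, $b-\bar b$ is the curl of a real field with the same periods as $b$. So $V$ is the sum of such a field, a gradient, and the field $u\mapsto\frac12\,\bar b\times u$.

Choose lattice paths from $0$ to $v$ and from $0$ to $w$. Together with their translates, they form a closed loop through $0,v,v+w,w$. The circulation of $V$ around this loop is an integer. The first two summands contribute nothing, and the third contributes
$$\tfrac12(\bar b\times v)\cdot w-\tfrac12(\bar b\times w)\cdot v=m\cdot\bar b .$$

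It follows that $m\cdot(\theta-\bar b)$ is a nonzero element of $\mathbb Z[2^{1/4}]$. Its norm has absolute value at least $1$, and its three other conjugates are $O(|m|)$. Hence $|m\cdot(\theta-\bar b)|$ is at least a constant times $|m|^{-3}$. Since $|m|\le\lambda^2$, we get
$$\|\theta-\bar b\|_\infty\ge c\,\lambda^{-8}\tag{3}$$
for a constant $c>0$ independent of $b$.

The field $W_{\ell,j}\,b$ also has mean $\bar b$, so at some cell it is at least $c\lambda^{-8}$ away from $\theta$. Take $N=\lfloor\lambda/(2C_0)\rfloor$. The right side of (2) is then $O(\lambda^{-9})$. So there is a constant $\lambda_0$ such that, if $\lambda\ge\lambda_0$, then for each $j$ the field $b$ fails on some $N\times N$ square normal to $e_j$.

**(5) There is no $n$-model for large $n$.**

Take $n\ge\max(2\rho,\lambda_0,10)$, and suppose that $P$ is an $n$-model. It is invariant under $\Gamma$. Its points are legal, their fields are divergence-free, and none of them contains the alarm.

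Choose $(x,y)\in P$ in which the only $1$ of $y_1$ in $B_n$ is at the origin. Then the lattice $\Lambda$ of (3) satisfies $\Lambda\cap B_n=\{0\}$. By (3) we may perform steps on $x$, each repeated $\Lambda$-periodically, without leaving $P$.

*We first erase all tapes.* No tape visits a coset of $\Lambda$ twice. Otherwise, repeating the part between the two visits would give an infinite snake at bounded distance from a line, contrary to (K1). So every tape is finite and disjoint from its translates, and there are finitely many tapes modulo $\Lambda$.

A tape with a cut end is erased by (d) and (e). On a proper tape, we run the machine until it halts and then apply (c) as long as possible. The result cannot be the alarm, so it is $\vdash\mathsf{no}\dashv$, which (e) erases.

*We then test the field.* Let $v$ be a shortest nonzero vector of $\Lambda$, and let $w$ be a shortest vector of $\Lambda$ independent of $v$. Put $\lambda=|w|$, so that $\lambda>n$. Choose $j$ with $v_j\ne0$.

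Every nonzero vector of $\Lambda$ normal to $e_j$ is independent of $v$, so it has length at least $\lambda$. Hence a set of diameter less than $\lambda$ in a plane normal to $e_j$ is disjoint from all its translates under $\Lambda\setminus\{0\}$.

By (4), the field $b$ fails on some $N\times N$ square normal to $e_j$, with $N=\lfloor\lambda/(2C_0)\rfloor$. By (K2), some valid tiling of that plane has a snake of diameter at most $\lambda/2$ whose inner cells cover the square. The snake and its neighbouring cells form a set of diameter less than $\lambda$, so we can write these tiles into $S_j$ using (a).

Create $\vdash\mathsf{start}\dashv$ on the first three cells of the snake by the reverse of (e). Extend this tape over the whole snake by the reverse of (c). Its translates never obstruct it. Now run the machine, which answers $\mathsf{yes}$, and shrink the tape by (c). We obtain a point of $P$ that contains the alarm, a contradiction. $\square$

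## 5. Concluding remarks

The third dimension is used in step (5). Two periods of length at most $\lambda$ already force the error (3), while the third direction provides a plane with room for a computation of diameter comparable to $\lambda$. In dimension two, the shorter period could leave no such room.

Our example is defined by infinitely many forbidden patterns. By Corollary 3.2, a strongly irreducible example of finite type exists if and only if some strongly irreducible subshift of finite type does not have dense periodic points. That problem is open for $d\ge3$.

Lemma 3.1 needs relations that hold exactly, so our proof says nothing about soficity. Since non-sofic groups are now known to exist (see for instance [13]), the remaining part of Salo's question may also have a negative answer.

**Question 5.1.** Is there a strongly irreducible $\mathbb Z^3$-subshift whose automorphism group is not sofic?
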